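\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{Pb}[theorem]{Problem}
\newtheorem{exa}[theorem]{Example}

\newcommand\ab{\mathrm{ab}}
\newcommand\eps{\varepsilon}
\newcommand\BB{\mathcal B}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\bG{\mathbf{G}}
\newcommand\bK{\mathbf{K}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

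\numberwithin{equation}{section}

\title[An obstruction to the Noether problem for Hopf algebras]
{An obstruction to the Noether problem\\ for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and Masuoka asked when the generic base algebra~$\BB_H$ of a finite-dimensional Hopf algebra~$H$
is a localized polynomial algebra. In characteristic zero we compute the Chow ring of~$\BB_H$ and deduce
the following answers. For the algebra of functions on the symmetric group~$S_n$, the answer is positive
if and only if $n\leq 5$. It is negative whenever the characters of~$H$ form a non-abelian simple group.
When they form an abelian group, it is positive if and only if $\BB_H$ is factorial.
In particular, the problem is strictly stronger than the classical Noether problem.

As an application, we show that the known parametrizations of covers of degree at most~$5$
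by sections of vector bundles have no analogue, valid over an arbitrary base, in any degree $n\geq 6$.
\end{abstract}

\maketitle

\section{\large Introduction}

A finite group~$G$ permutes the variables of the field $k(t_g \mid g\in G)$ by translation, and
Noether's problem\,\cite{No} asks whether the fixed field is again a field of rational functions.
When it is, the $G$-Galois extensions of infinite fields containing~$k$ can be described by free parameters.
Swan\,\cite{Sw} and Saltman\,\cite{Sa} showed that this may fail. It holds for all symmetric groups and,
by a recent theorem of Scavia, Tschinkel and Zhang\,\cite{STZ}, for all alternating groups.

Aljadeff and Kassel\,\cite{AK} attached to a Hopf algebra~$H$ a commutative algebra~$\BB_H$, the
\emph{generic base algebra}, which parametrizes the forms of~$H$. The \emph{generalized Noether problem}~(GNP)
of Kassel and Masuoka\,\cite{KM} consists in finding the finite-dimensional~$H$ for which $\BB_H$ is
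a localized polynomial algebra. Extending computations of Iyer and Kassel\,\cite{IK}, they proved that in
characteristic zero all pointed Hopf algebras have this property. They also proved that, for the algebra~$O_k(G)$
of functions on a finite group, it implies a positive answer to Noether's problem.
As far as we know, all negative answers to~(GNP) obtained so far come from the irrationality of the fraction field,
and the case of the symmetric groups was undecided.

In this paper we compute the Chow ring of~$\BB_H$ (Theorem\,\ref{th-chow}). This gives an obstruction
to~(GNP) which the fraction field does not see. It is governed by the finite group~$G$ of characters of~$H$,
and it leads to the following results in characteristic zero.
\begin{itemize}
\item[(a)] For $H = O_k(S_n)$, the answer to~(GNP) is positive \emph{if and only if $n\leq 5$} (Theorem\,\ref{th-sym}).

\item[(b)] The answer is negative for \emph{every} Hopf algebra such that $G$ is a non-abelian simple group
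(Theorem\,\ref{th-neg}).

\item[(c)] If $G$ is abelian, the answer is positive if and only if the determinants of the simple $H^*$-modules
separate the elements of~$G$ (Theorem\,\ref{th-ab}). This contains the pointed case.
\end{itemize}
Thus $S_n$ for $n\geq 6$ and $A_n$ for $n\geq 4$ satisfy Noether's condition but not its generalization.

The bound in~(a) is a familiar one. Rings and covers of degree $n\leq 5$ are parametrized by tensors: binary cubic forms,
pairs of ternary quadratic forms, quadruples of alternating $5\times 5$ matrices. We refer to
Wright--Yukie\,\cite{WY}, Bhargava\,\cite{Bh}, Casnati--Ekedahl\,\cite{CE} and Landesman--Vakil--Wood\,\cite{LVW}.
The existence of a simple parametrization in degree~$6$ is mentioned as an open question in the introduction
of\,\cite{LVW}. We prove that for $n\geq 6$ no representation of a product of general linear, special linear,
symplectic or orthogonal groups parametrizes the covers of degree~$n$ over arbitrary bases
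(Theorem\,\ref{th-param}). The representation is not assumed to have a dense orbit,
and a cover is allowed to correspond to many tensors.

Our method combines Totaro's Chow ring of a classifying space\,\cite{To1} with an idea of Green and Leary\,\cite{GL},
who described the failure of Chern classes to generate group cohomology in terms of
elementwise conjugate subgroups. Chow rings were used for a related versality question
by First, Florence and Rosengarten\,\cite{FFR}.
Statement~(b) depends on the classification of finite simple groups; the results on symmetric, alternating
and abelian groups do not. We do not obtain a necessary and sufficient condition for an arbitrary non-abelian~$G$,
and our obstruction says nothing about birational questions such as the unirationality of Hurwitz spaces.

The base field~$k$ is always of characteristic zero. Unless otherwise stated, it is algebraically closed.
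All Hopf algebras~$H$ are finite-dimensional.

\section{\large Finite groups and Chern classes}\label{sec-groups}

This section contains the results on finite groups on which the main theorems rest.

\subsection{Equivariant Chow rings}\label{subsec-chow}

For a linear algebraic group~$\Gamma$ and a smooth $\Gamma$-variety~$Y$, we denote by $\CH^*_{\Gamma}(Y)$ the
equivariant Chow ring, and we set $\CH^* B\Gamma = \CH^*_{\Gamma}(\Spec k)$. We use the following
standard facts (see\,\cite{EG, To1, To2}).
\begin{itemize}
\item[(i)] The ring $\CH^*_{\Gamma}(Y)$ is a contravariant functor of the quotient stack $[Y/\Gamma]$.
It equals $\CH^*(Y/\Gamma)$ when $Y \to Y/\Gamma$ is a torsor.

\item[(ii)] It is unchanged on passing to an affine bundle, and restriction to an open subset is surjective.
The complement of the zero section in an equivariant vector bundle~$\mathcal E$ of rank~$r$ has Chow ring
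$\CH^*_{\Gamma}(Y)/(c_r(\mathcal E))$.

\item[(iii)] For finite groups $C\subset G$ there is a transfer $\tr_C^G : \CH^*BC \to \CH^*BG$ satisfying the
projection formula and the double coset formula.

\item[(iv)] The group $\CH^1 B\Gamma$ is the character group~$\widehat{\Gamma}$.
If $E$ is an elementary abelian $p$-group, then $\CH^*BE/p$ is the polynomial ring $\Sym_{\FF_p}(\widehat E)$.
\end{itemize}

The next lemma is due to Totaro\,\cite{To1}; we recall its proof.

\begin{lemma}\label{lem-frames}
Let $V_1, \dots, V_s$ be representations of a finite group~$G$ whose sum is faithful, and let
$L = \prod_i \GL(V_i)$. Then $\CH^*(L/G)$ is the quotient of $\CH^*BG$ by the ideal generated by
the Chern classes $c_j(V_i)$, $j\geq 1$.
\end{lemma}

\begin{proof}
Let $V$ be a representation of dimension~$d$, and let $Y_j$ be the variety of linearly independent $j$-tuples
in~$V^*$. Then $Y_d$ is $\GL(V)$ with $G$ acting by right translations.
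Let $Y$ be any smooth $G$-variety. Over $Y\times Y_j$ the bundle~$V^*$ has an equivariantly trivial subbundle of rank~$j$.
The quotient~$\mathcal Q$ has rank $d-j$ and the same Chern classes as~$V^*$.
Since $Y\times Y_{j+1}$ is an affine bundle over the complement of the zero section of~$\mathcal Q$,
passing from~$j$ to~$j+1$ divides the Chow ring by the ideal generated by $c_{d-j}(V^*) = \pm c_{d-j}(V)$.
We apply this to $V_1, \dots, V_s$ in turn.
\end{proof}

The following is a version for Chow rings of an argument of Quillen\,\cite{Qu}; see also\,\cite{GL}.

\begin{lemma}\label{lem-sep}
Let $G$ be a finite group, $E$ an elementary abelian $p$-group and $\rho, \rho' : E \to G$ injective homomorphisms.
If $\rho$ and~$\rho'$ induce the same map $\CH^*BG \to \CH^*BE/p$, then they are conjugate in~$G$.
\end{lemma}

\begin{proof}
Identify $E$ with $\rho(E)$, and set $R = \CH^*BE/p$. Let $C$ be the centralizer of~$E$, let $d = [C:E]$,
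and let $q$ be the largest power of~$p$ dividing~$d$.
For $\chi\in \widehat E$, the group~$E$ acts on the $d$-dimensional representation $W_{\chi} = \Ind_E^C \chi$ by the
scalar~$\chi$. Hence $c_q(W_{\chi})$ restricts to $\binom{d}{q}\chi^q \in R$, and $\binom{d}{q}$ is prime to~$p$.
It follows that for each $f\in R$ there is a class $y_f \in \CH^*BC$ restricting to~$f^q$.

Let $e$ be the top Chern class of $W = \bigoplus_{\chi\neq 1} W_{\chi}$. Its restriction
$e_0 = \prod_{\chi\neq 1}\chi^d \in R$ is non-zero and invariant under~$\Aut(E)$.
Since $k[C] = k[C/E] \oplus W$, for any subgroup $D\subset C$ we have
\[
\dim W^D = [C:D] - [C:DE] \, .
\]
Therefore $e$ restricts to zero on every subgroup of~$C$ which does not contain~$E$.

Given an injective homomorphism $\sigma : E\to G$, let $T(\sigma)$ be the set of automorphisms of~$E$ which,
regarded as maps $E\to G$, are conjugate to~$\sigma$. We claim that
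\begin{equation}\label{eq-transfer}
\sigma^* \tr_C^G(e\, y_f) = e_0 \, \Bigl( \sum_{w\in T(\sigma)} w^*f \Bigr)^{q} \quad\text{in } R \, .
\end{equation}
By the double coset formula, the left-hand side is a sum over the orbits of $\sigma(E)$ on~$G/C$.
An orbit with more than one point contributes a transfer from a proper subgroup of~$E$.
This vanishes in~$R$ by the projection formula, because restriction to a subgroup of~$E$ is surjective.
A fixed point~$gC$ contributes $(g^{-1}\sigma g)^*(e\, y_f)$, which is zero unless $g^{-1}\sigma(E)g = E$.
The cosets with the latter property correspond bijectively to~$T(\sigma)$ under $gC\mapsto g^{-1}\sigma g$.
This proves\,\eqref{eq-transfer}.

Distinct automorphisms of the domain~$R$ are linearly independent. So the elements\,\eqref{eq-transfer},
as $f$ varies, determine~$T(\sigma)$. Thus $T(\rho') = T(\rho)$, and this set contains the identity.
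\end{proof}

\subsection{Bad pairs}\label{subsec-bad}

A \emph{bad pair} in a finite group~$G$ is a pair of injective homomorphisms $\rho,\rho' : E\to G$ from an elementary
abelian $p$-group, for some prime~$p$, such that $\rho(x)$ and~$\rho'(x)$ are conjugate for each $x\in E$,
although $\rho$ and~$\rho'$ are not conjugate.
(For Lie groups, elementwise conjugate homomorphisms were studied by Larsen\,\cite{La}.)

\begin{lemma}\label{lem-bad}
If $G$ has a bad pair, then the ring $\CH^*BG$ is not generated by Chern classes of representations.
\end{lemma}

\begin{proof}
For each representation~$V$ of~$G$, the representations $\rho^*V$ and $\rho'^*V$ have the same character, hence
the same Chern classes. The conclusion follows from Lemma\,\ref{lem-sep}.
\end{proof}

Call a non-cyclic elementary abelian $p$-subgroup $E\subset G$ \emph{pure} if its non-trivial elements lie in a single
conjugacy class of~$G$. There is a bad pair in each of the following situations.
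\begin{itemize}
\item[(P1)] Two pure subgroups of the same order meet the same non-trivial class, but are not conjugate.

\item[(P2)] The normalizer of some pure subgroup~$E$ does not induce all of~$\Aut(E)$.

\item[(P3)] Some pure subgroup~$E$ is central in a Sylow $p$-subgroup.
\end{itemize}
This is clear for (P1) and~(P2). Condition~(P3) implies~(P2), since $N_G(E)/C_G(E)$ then has order prime to~$p$.

\begin{exa}\label{ex-sym}
For $n\geq 6$, the subgroups
\begin{equation}\label{eq-four}
E_1 = \langle (12)(34), (13)(24)\rangle \quad\text{and}\quad E_2 = \langle (12)(34), (12)(56)\rangle
\end{equation}
show that $S_n$ and~$A_n$ satisfy~(P1). Indeed, all their involutions are conjugate in~$A_6$,
but $E_1$ moves four points and $E_2$ moves six.
The groups $A_4$ and~$A_5$ satisfy~(P3) with $E = E_1$.
\end{exa}

\subsection{Finite simple groups}\label{subsec-simple}

For the standard facts on simple groups used below, see\,\cite{At, GLS, Wi}.

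\begin{prop}\label{prop-simple}
Every non-abelian finite simple group has a bad pair.
\end{prop}

\begin{proof}
We go through the classification. Alternating groups were treated in Example\,\ref{ex-sym}.

\smallskip
(a) \emph{The groups $\mathrm{PSp}_{2m}(q)$, with $q$ odd and $m\geq 1$.}
The quaternion group $Q_8\subset \SL_2(q)$ acts absolutely irreducibly on the symplectic plane $M = \FF_q^2$.
Let $N, N'$ be the two non-degenerate quadratic spaces of dimension~$m$ over~$\FF_q$.
The symplectic spaces $M\otimes N$ and $M\otimes N'$ give two homomorphisms $\varphi, \varphi' : Q_8 \to \Symp_{2m}(q)$.
They are not conjugate, because by Schur's lemma an equivariant isometry comes from an isometry $N\to N'$.
The elements of $\Symp_{2m}(q)$ with square~$-1$ form one class, so the induced embeddings of $Q_8/\{\pm 1\}$ into
$\mathrm{PSp}_{2m}(q)$ are elementwise conjugate.
If they were conjugate, $\varphi'$ would be conjugate to $\eps\varphi$ for some character $\eps : Q_8\to\{\pm 1\}$.
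This is impossible, since $\eps\varphi$ is the composite of~$\varphi$ with an inner automorphism of~$Q_8$.

\smallskip
(b) \emph{The orthogonal groups of dimension $m\geq 7$, with $q$ odd.}
For $a\in\FF_q^{\times}$ choose three orthogonal vectors of norm~$a$. Their even sign changes define an embedding
$\rho_a : (\ZZ/2)^2\to \Omega$. Each non-trivial element has as $(-1)$-eigenspace a plane
$\langle a,a\rangle \cong \langle 1,1\rangle$. By Witt's theorem all such elements are conjugate in the orthogonal group~$\mathrm O$.
They are conjugate in~$\Omega$, since the orthogonal group of the plane maps onto~$\mathrm O/\Omega$.
If $a$ is not a square, then $\rho_1$ and~$\rho_a$ are not conjugate, their eigenlines being non-isometric.
This remains true modulo~$\pm 1$, because $2\neq m-2$.

\smallskip
(c) \emph{The groups $\mathrm{PSL}_m(q)$ and $\mathrm{PSU}_m(q)$, with $q$ odd and $m\geq 3$.}
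Let $p$ be the characteristic and $Q$ the upper unitriangular subgroup of $\SL_3(q)$ or $\SU_3(q)$, embedded as a block.
It has exponent~$p$, and the $Q$-class of a non-central element is its coset modulo~$Z(Q)$.
The non-trivial elements of~$Z(Q)$ are conjugate under diagonal matrices.
Choose $u\in Q$ with $(u-1)^2\neq 0$, and $z\neq 1$ in~$Z(Q)$.
The automorphism $u\mapsto u$, $z\mapsto z^{-1}$ of $\langle u,z\rangle$ sends each element to a conjugate.
It is not a conjugation: $z-1$ is a multiple of $(u-1)^2$, so a matrix commuting with~$u$ commutes with~$z$.
The same holds modulo the center, whose order is prime to~$p$.

\smallskip
(d) \emph{The exceptional groups, with $q$ odd.}
The Ree groups ${}^2G_2(q)$ satisfy~(P3) for $p=2$.
The others are of the form $\bG^F/Z(\bG)^F$, where $F$ is a Frobenius map and $\bG$ is one of the simply connected groups
\[
G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8 \, .
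\]
We may take the subgroup $\bK = G_2$ to be $F$-stable, with $\bK^F = G_2(q)$.
Let $E\subset \bK^F$ be the group $(\ZZ/2)^3$ of sign changes of the standard basis of the octonions.
Its centralizer in~$E_8$ is $E\times F_4$, where the factor~$F_4$ is the centralizer of~$\bK$ (see\,\cite{Gr}). Hence
\[
C_{\bG}(E) = E\times C_{\bG}(\bK) \, .
\]
Fix $z\neq 1$ in~$E$. By Lang's theorem, $z = g^{-1}F(g)$ for some $g\in\bK$. Then $\rho'(x) = gxg^{-1}$ defines an embedding
$E\to \bK^F$. It is elementwise conjugate to the inclusion~$\rho$, as $G_2(q)$ has one class of involutions.
If $\rho' = h\rho h^{-1}$ with $h\in\bG^F$, then $c = h^{-1}g$ centralizes~$E$ and $c^{-1}F(c) = z$.
But $F$ fixes~$E$ pointwise, so $c^{-1}F(c)$ lies in $C_{\bG}(\bK)$, a contradiction.

The pair remains non-conjugate modulo~$Z(\bG)^F$. This group has odd order except in type~$E_7$.
In that type the involutions of~$\bK$ have a $(-1)$-eigenspace of dimension~$24$ in the $56$-dimensional module,
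so they are not conjugate to their negatives.

\smallskip
(e) \emph{The groups of Lie type with $q$ even, $q\geq 4$.}
The center of the highest root subgroup has order~$q$ and is central in a Sylow $2$-subgroup.
It is already pure in the corresponding subgroup $\SL_2(q)$ or~${}^2B_2(q)$. So (P3) holds.

\smallskip
(f) \emph{The groups of Lie type with $q=2$.}
The groups $\SL_3(2)$, $\Symp_4(2)'$ and $G_2(2)'$ are isomorphic to groups already treated.
Each remaining classical group contains~$A_6$, acting on the natural module as the sum of a trivial module and a module~$M$.
In the orthogonal case $M$ is the permutation module~$\FF_2^6$, through $A_8\cong\Omega_6^+(2)$.
Otherwise $M$ is the four-dimensional subquotient of~$\FF_2^6$, through $S_6\cong\Symp_4(2)$
(with scalars extended in the unitary case).
For the groups\,\eqref{eq-four}, the element $\sum_{x\in E_1}x$ acts non-trivially on~$M$, whereas $\sum_{x\in E_2}x$ acts as zero.
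So (P1) holds.

The Tits group ${}^2F_4(2)'$ has a pure Sylow $5$-subgroup of order~$25$. This is still a Sylow subgroup of
$F_4(2)$, $E_6(2)$, ${}^2E_6(2)$ and~$E_7(2)$, so all five groups satisfy~(P3).
A Sylow $11$-subgroup of~$E_8(2)$ is a maximal torus $(\ZZ/11)^2$, on which the normalizer induces a group
containing~$\SL_2(5)$ (see\,\cite{LSS}). The latter lies in $\SL_2(11)$ and has order~$120$, prime to~$11$.
It therefore acts freely, hence transitively, on the $120$ non-zero vectors, and (P3) holds again.

Finally, ${}^3D_4(2)$ contains $\SL_2(8)$, hence a pure subgroup of order~$8$.
By the Borel--Tits theorem its normalizer lies in a proper parabolic subgroup, whose only possible non-abelian composition factor
is~$\SL_2(8)$. As $\GL_3(2)$ is not a section of~$\SL_2(8)$, condition~(P2) holds.

\smallskip
(g) \emph{The sporadic groups.}
We use the notation of\,\cite{At}. The following groups have a pure Sylow subgroup, so they satisfy~(P3):
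\begin{gather*}
J_1 \ (2^3)\, ; \qquad M_{11},\, M_{22},\, M_{23},\, HS \ (3^2)\, ; \qquad O'N \ (3^4)\, ; \\
He,\, Fi_{22},\, Fi_{23},\, Fi_{24}' \ (5^2)\, ; \qquad Th,\, B \ (7^2)\, ; \qquad M \ (11^2)\, .
\end{gather*}
Each of $J_3$, $McL$, $Ly$ has one class of involutions and contains a subgroup~$2^4$. Its order is not divisible by~$2^{10}$,
so (P2) holds. Condition~(P2) also holds in the following cases, where the maximal subgroup shown is the normalizer of a
pure subgroup~$E$ and visibly does not induce~$\Aut(E)$:
\[
\begin{array}{l|l|l}
G & N_G(E) & E \\ \hline
M_{12} & A_4\times S_3 & 2^2 \\
J_2 & A_4\times A_5 & 2^2 \\
Co_3 & A_4\times S_5 & 2^2 \\
Ru & (2^2\times Sz(8)){:}3 & 2^2
\end{array}
\qquad
\begin{array}{l|l|l}
G & N_G(E) & E \\ \hline
Suz & (3^2{:}4\times A_6).2 & 3^2 \\
HN & 5^{2+1+2}.4.A_5 & 5^2 \\
Co_1 & 5^2{:}2A_5 & 5^2 \\
& &
\end{array}
\]

Three groups remain. In $\mathrm{PSL}_3(4)\subset M_{24}$, all involutions are conjugate. Take two four-groups of elations with a given center,
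one with a common axis and one with three distinct axes. They fix $8$ and~$4$ of the $24$ points, so (P1) holds.

A Sylow $11$-subgroup of~$J_4$ is extraspecial of order~$11^3$. Its non-trivial central elements are all conjugate, and so are its
non-central elements. Let $E$ be a subgroup of order~$11^2$. The $1100$ automorphisms of~$E$ preserving the center of the Sylow
subgroup send each element to a conjugate. They are not all conjugations, since $25$ does not divide~$|J_4|$.

A Sylow $3$-subgroup~$S$ of~$Co_2$ lies in $3^4{:}\Omega_4^-(3)\subset U_4(3)$, and the quadratic space $J = 3^4$ is its only
abelian subgroup of order~$81$. The $20$ non-zero singular vectors of~$J$ belong to the class~$3A$, and the $60$ non-singular ones to~$3B$.
So an anisotropic plane $E\subset J$ is pure. Let $P\supset J$ be a Sylow $3$-subgroup of~$N_G(E)$.
An element conjugating~$P$ into~$S$ normalizes~$J$, and sends~$E$ to an anisotropic plane. We may thus assume $P\subset S$.
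Then $P$ acts on~$E$ by isometries, hence trivially, and (P2) holds.
\end{proof}

\section{\large The geometry of the generic base algebra}\label{sec-generic}

We now describe $\Spec\BB_H$ as a homogeneous space and compute its Chow ring.

\subsection{A homogeneous space}\label{subsec-homog}

In this subsection $k$ need not be algebraically closed. We first recall the definitions from\,\cite[Sect.\,3]{KM}.
Let $S(t_H)$ be the symmetric algebra on a copy $\{t_x \mid x\in H\}$ of~$H$.
The linear map $x\mapsto t_x$ has a convolution inverse $x\mapsto t^{-1}_x$ with values in the fraction field.
The elements $t_x$ and~$t^{-1}_x$ generate a commutative Hopf algebra~$S(t_H)_{\Theta}$,
with $\Delta(t_x) = t_{x_1}\otimes t_{x_2}$ in Sweedler's notation.
The algebra~$\BB_H$ is the subalgebra generated by the elements
\[
t_{x_1}\, t_{y_1}\, t^{-1}_{x_2y_2} \quad\text{and}\quad t_{x_1y_1}\, t^{-1}_{x_2}\, t^{-1}_{y_2} \qquad (x,y\in H)\, .
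\]
Let $H_{\ab}$ be the largest commutative Hopf algebra quotient of~$H$. By\,\cite[Prop.\,3.4]{KM},
$\BB_H$ is the algebra of right coinvariants for the surjection $S(t_H)_{\Theta}\to H_{\ab}$ sending~$t_x$ to the class of~$x$.

Let $U$ be the algebraic group of units of the dual algebra~$H^*$. It contains the finite group scheme $G = \Spec H_{\ab}$,
whose points are the algebra maps from~$H$ to the field. We call~$G$ the \emph{character group} of~$H$.
It is reduced, since $k$ has characteristic zero. For $H = O_k(G)$ we have $H^* = k[G]$, and the character group is~$G$.

\begin{lemma}\label{lem-homog}
We have $\Spec\BB_H = U/G$. In particular, $\Spec\BB_H$ is smooth and its formation commutes with field extensions.
\end{lemma}

\begin{proof}
The algebra $S(t_H)$ is the coordinate ring of the affine space~$H^*$, and $t^{-1}_x$ is the function $a\mapsto a^{-1}(x)$.
So $S(t_H)_{\Theta}$ is the coordinate ring of~$U$, and its coproduct is dual to the product of~$H^*$.
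The surjection onto~$H_{\ab}$ is restriction to~$G$. The right coinvariants are therefore the functions invariant under right
translation by~$G$.
\end{proof}

For $H = O_k(G)$, the torsor $U\to U/G$ is the one used by Serre\,\cite[Chap.\,VI]{Se} in connection with normal bases.

\subsection{The Chow ring}\label{subsec-chowB}

Let $V_1,\dots,V_s$ be the simple $H^*$-modules, that is, the simple $H$-comodules.
They are representations of~$U$, hence of~$G$.

\begin{theorem}\label{th-chow}
The torsor $U\to \Spec\BB_H$ induces an isomorphism
\[
\CH^*BG \big/ \bigl(c_j(V_i) \mid 1\leq i\leq s,\ j\geq 1\bigr) \;\cong\; \CH^*(\Spec\BB_H)\, .
\]
In particular, $\Pic\BB_H\cong \widehat G/\langle \det V_1,\dots,\det V_s\rangle$.
\end{theorem}

\begin{proof}
The homomorphism $U\to L = \prod_i\GL(V_i)$ is surjective. Its kernel~$N$ is the unipotent group $1+\mathrm{rad}\, H^*$,
which has no torsion. So $G$ embeds in~$L$, and $U/G\to L/G$ is a torsor under~$N$, acting on the left.
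This torsor is trivial because $L/G$ is affine. Thus $U/G$ is the product of~$L/G$ and an affine space,
and we conclude by Lemma\,\ref{lem-frames}.
\end{proof}

\begin{cor}\label{cor-chow}
The groups $\CH^j(\Spec\BB_H)$ vanish for all $j>0$ if and only if the ring $\CH^*BG$ is generated by the Chern classes
of $V_1,\dots,V_s$. This is never the case when $G$ has a bad pair.
\end{cor}

\begin{proof}
By induction on the degree, homogeneous elements of positive degree generate the ideal $\CH^{>0}BG$ if and only if
they generate the ring. The last assertion is Lemma\,\ref{lem-bad}.
\end{proof}

\section{\large The generalized Noether problem}\label{sec-GNP}

\subsection{Negative answers}\label{subsec-neg}

The question of Kassel and Masuoka\,\cite[Sect.\,4.1]{KM} can be stated as follows, since $\BB_H$ is finitely generated.

\begin{Pb}[GNP]
\emph{For which Hopf algebras~$H$ is there an algebra isomorphism $\BB_H\cong k[x_1,\dots,x_m][1/f]$?}
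\end{Pb}

The complement of a non-empty affine open subset of an affine space is a hypersurface or is empty.
So (GNP) has a positive answer if and only if $\Spec\BB_H$ is isomorphic to an open subset of an affine space.

\begin{theorem}\label{th-neg}
Let $k$ be any field of characteristic zero. Suppose that the character group of $H\otimes\bar k$ is a non-abelian simple group,
or is~$A_4$, or is $S_n$ with $n\geq 6$. Then (GNP) has a negative answer for~$H$.
Moreover, $\BB_H$ is not a retract of any localized polynomial algebra.
\end{theorem}

\begin{proof}
By Lemma\,\ref{lem-homog} we may assume that $k = \bar k$. Suppose that $\BB_H$ is such a retract. Being finitely generated,
it is a retract of an algebra $k[x_1,\dots,x_m][1/f]$. The identity of $\Spec\BB_H$ then factors through an open subset of an
affine space, whose Chow groups vanish in positive codimension. So those of $\Spec\BB_H$ vanish too.
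But the character group has a bad pair by Example\,\ref{ex-sym} and Proposition\,\ref{prop-simple}.
This contradicts Corollary\,\ref{cor-chow}.
\end{proof}

\subsection{Symmetric groups}\label{subsec-sym}

We can now settle the case of the symmetric groups.

\begin{theorem}\label{th-sym}
Over any field~$k$ of characteristic zero, (GNP) has a positive answer for $O_k(S_n)$ if and only if $n\leq 5$.
\end{theorem}

For the positive part we use the prehomogeneous spaces of Wright and Yukie\,\cite{WY}, enlarged by a line when necessary
so as to make the stabilizer finite. We include a proof of what we need. Here $k$ is any field of characteristic zero.

Let $V$ be the standard representation of~$S_n$, spanned by vectors $v_1,\dots,v_n$ with sum zero.
For $n\geq 3$ the points~$[v_i]$ form a projective frame~$\Pi$ in~$\mathbb P(V)$, so the stabilizer of~$\Pi$ in~$\GL(V)$ is $\Gm\times S_n$.
Let $F$ be the space of quadratic forms vanishing on~$\Pi$.
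It is the kernel of the evaluation map from $\Sym^2V^*$ onto the permutation representation.
For $n\geq 4$ it is thus the irreducible representation of shape $(n-2,2)$, of dimension $n(n-3)/2$.

\begin{lemma}\label{lem-pv}
Let $\Gamma = \GL_2$, $\GL_3\times\GL_2$, $\GL_4\times\GL_5$ for $n = 3, 4, 5$ respectively.
There is an embedding $S_n\subset\Gamma$ such that $\Gamma/S_n$ is an open orbit in a representation of~$\Gamma$.
The standard representations of the factors of~$\Gamma$ restrict to~$V$ and (if $n\geq 4$) to~$F$, up to twists by characters.
\end{lemma}

\begin{proof}
It suffices to find a representation~$W$ with $\dim W = \dim\Gamma$ and a vector whose stabilizer is such a copy of~$S_n$.

For $n=3$, take $W = \Sym^3V^*\otimes\det V$. The cubic form vanishing on~$\Pi$ gives an $S_3$-invariant vector.
A scalar~$t$ acts on~$W$ by~$t^{-1}$, so the stabilizer is exactly~$S_3$.

For $n=4$, let $\Gamma = \GL(V)\times\GL(F)$ act on the $12$-dimensional space $W_0$ of linear maps $F\to\Sym^2V^*$.
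Since $F$ cuts out~$\Pi$, the stabilizer of the inclusion~$a$ is $\Gm\times S_4$, with $\Gm$ embedded by $t\mapsto(t,t^{-2})$.
The character $\psi(g,h) = \det g\,\det h$ restricts to~$t^{-1}$ on~$\Gm$.
So the stabilizer of $(a,1)$ in $W = W_0\oplus\psi$ maps isomorphically onto~$S_4$.

For $n=5$, the ideal $I\subset\Sym V^*$ of~$\Pi$ is Gorenstein of codimension three.
By the Buchsbaum--Eisenbud theorem\,\cite{BE}, it has a minimal presentation by an alternating $5\times 5$ matrix~$a$ of linear forms,
whose $4\times 4$ Pfaffians form a basis of~$F$.
Let $\Gamma = \GL(V)\times\GL_5$ act on the $40$-dimensional space~$W_0$ of alternating matrices of linear forms by
$(g,h)\cdot b = h\, g(b)\, h^t$. The stabilizer~$S$ of~$a$ preserves~$\Pi$, which gives a homomorphism $S\to S_5$.

The only graded automorphisms of the module~$I$ are the scalars. If $(g,h)\in S$ and $g$ is scalar, then $h$ induces such an
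automorphism, so $h$ is scalar. The kernel of $S\to S_5$ is therefore $\{(t^2,t)\}\cong\Gm$.
For $\sigma\in S_5$, the matrix $\sigma(a)$ is another minimal presentation of~$I$, so $a = h\,\sigma(a)\,h'$ with $h,h'\in\GL_5(k)$.
Transposing gives $a = h'^t\sigma(a)\,h^t$. Hence $h^{-1}h'^t$ induces an automorphism of~$I$ and equals a scalar~$c$.
Then $(c^{-1}\sigma,h)\in S$, which shows that $S\to S_5$ is surjective.

The character $\psi(g,h) = (\det g)^2(\det h)^{-3}$ takes the value~$t$ at $(t^2,t)$.
So the stabilizer of $(a,1)$ in the $41$-dimensional space $W = W_0\oplus\psi$ maps isomorphically onto~$S_5$.
It acts on~$V$ by a twist of the standard action, and the Pfaffians identify its action on~$k^5$ with a twist of~$F$.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{th-sym}]
The case $n\geq 6$ is covered by Theorem\,\ref{th-neg}. For $n\leq 2$ the quotient $U/S_n$ is a split torus.

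Let $3\leq n\leq 5$. We have $U = \prod_{\lambda}\GL(V_{\lambda})$, the product being over the irreducible representations of~$S_n$.
By Lemma\,\ref{lem-pv} we may write $U = \Gamma\times\Gamma'$, compatibly with the embeddings of~$S_n$,
where $\Gamma'$ is the product of the remaining factors.
Up to a twist by the sign $\det V$, each $V_{\lambda}$ is one of $k$, $V$, $F$, $\Lambda^2V$.
So each $V_{\lambda}$ extends to a representation of~$\Gamma$; for $n=4$, note that the sign is also~$\det F$.
In other words, $S_n\to\Gamma'$ extends to a homomorphism $r : \Gamma\to\Gamma'$.
The map $(g,g')\mapsto (g, g'r(g)^{-1})$ induces an isomorphism
\[
U/S_n \;\cong\; (\Gamma/S_n)\times\Gamma' \, .
\]
Both factors are open subsets of affine spaces.
\end{proof}

\subsection{Abelian character groups}\label{subsec-ab}

When the character group is abelian, the Picard group is the only obstruction.

\begin{theorem}\label{th-ab}
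Let $H$ be a Hopf algebra whose character group~$G$ is abelian. The following are equivalent:
\begin{itemize}
\item[(i)] (GNP) has a positive answer for~$H$;

\item[(ii)] $\BB_H$ is factorial;

\item[(iii)] no element $g\neq 1$ of~$G$ has determinant~$1$ on all simple $H^*$-modules.
\end{itemize}
If they hold, then $\BB_H$ is isomorphic to $S(t_H)_{\Theta}$ as an algebra.
\end{theorem}

\begin{proof}
Clearly (i) implies~(ii). If (ii) holds, then $\Pic\BB_H = 0$. By Theorem\,\ref{th-chow} the characters $\det V_i$ then
generate~$\widehat G$, which gives~(iii).

Assume~(iii). Let $\delta = (\det V_i)_i : U\to T = \Gm^s$; it is injective on~$G$.
The group~$G$ spans a commutative semisimple subalgebra of~$H^*$. Hence there is a complete set of primitive orthogonal
idempotents $e_1,\dots,e_m$ of~$H^*$ such that $G$ lies in the torus $D = \{\sum_j t_je_j \mid t_j\neq 0\}$.
Each~$e_j$ has rank one on exactly one~$V_i$ and kills the others.
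So $D\cong D_1\times T$, where $D_1$ is a torus and $\delta$ is the second projection.

In these coordinates $G$ is the graph of a homomorphism $\delta(G)\to D_1$. Since characters of $\delta(G)$ extend to~$T$,
this extends to a homomorphism $T\to D_1$. Its graph is a torus $T'\supset G$ which $\delta$ maps isomorphically onto~$T$.
Multiplication is therefore an isomorphism of varieties $\ker\delta\times T'\to U$, and
\[
U/G\;\cong\;\ker\delta\times(T'/G)\;\cong\;\ker\delta\times T'\;\cong\; U \, .
\]
As $U = \Spec S(t_H)_{\Theta}$ is open in~$H^*$, this proves~(i) and the last assertion.
\end{proof}

\begin{exa}
If $H$ is pointed, all $V_i$ are one-dimensional and $G$ acts faithfully on their sum. So $G$ is abelian and (iii) holds;
we recover the positive answer of\,\cite{KM} over an algebraically closed field.

The dual of a pointed Hopf algebra may behave differently. Let $H^*$ be the small quantum group $u_q(\mathfrak{sl}_2)$ at a root of
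unity of odd order $\ell\geq 3$. Then $G = \langle K\rangle$ has order~$\ell$.
The weights of each simple module are symmetric, so $K$ has determinant~$1$ on it.
Thus $\Pic\BB_H\cong\ZZ/\ell$, and (GNP) has a negative answer.
\end{exa}

\begin{rem}
For pointed~$H$ it is shown in\,\cite{KM} that $\Spec\BB_H$ is the product of a torus and an affine space.
This property characterizes pointed Hopf algebras. Indeed, since $U$ is connected, $U/G$ has the same rational $\ell$-adic cohomology
as~$U$, hence as $\prod_i\GL(V_i)$. This cohomology is generated in degree one only if all $V_i$ are one-dimensional.
\end{rem}

\section{\large Parametrizing covers}\label{sec-param}

The structure theorems for covers of low degree involve auxiliary vector bundles, so they are more flexible than~(GNP).
In this section we show that the obstruction survives this extra freedom.

\subsection{Linear parametrizations}\label{subsec-linear}

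Let $G$ be a finite group and $\Gamma$ a linear algebraic group.
Consider a $\Gamma$-stable open subset~$\Omega$ of a finite-dimensional representation~$W$ of~$\Gamma$, together with a
$\Gamma$-equivariant $G$-torsor over~$\Omega$.
A $\Gamma$-torsor~$P$ over a variety~$Y$ and an equivariant map $P\to\Omega$ give, by pull-back and descent, a $G$-torsor over~$Y$.
Note that such a map is a section of the vector bundle associated with $P$ and~$W$, subject to an open condition.
We call these data a \emph{linear parametrization of $G$-torsors with structure group~$\Gamma$}
if every $G$-torsor over every smooth affine variety arises in this way.

For $G = S_n$, torsors are the same as finite \'etale covers of degree~$n$.
A structure theorem for flat or Gorenstein covers of degree~$n$, of the kind proved for $n\leq 5$ in\,\cite{CE, LVW},
yields a linear parametrization by restriction to the open set where the cover is \'etale.

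Some condition on~$\Gamma$ is needed, since one could otherwise take $\Gamma = G$ and $W = 0$.
We say that $\Gamma$ is \emph{of Chern type} if $\CH^*B\Gamma$ is generated by Chern classes of representations.
All products of groups $\GL_m$, $\SL_m$, $\Symp_{2m}$ and~$\mathrm O_m$ are of Chern type (see\,\cite{To1}).
By Fact~(ii) of Section\,\ref{subsec-chow}, the property passes to extensions by a unipotent normal subgroup and to
kernels of surjective characters.

\subsection{Non-existence in degree at least six}\label{subsec-nonexist}

The generic base algebra provides a single torsor on which all linear parametrizations can be tested.

\begin{lemma}\label{lem-K}
If $H = O_k(G)$, then every vector bundle on $\Spec\BB_H$ has trivial Chern classes.
\end{lemma}

\begin{proof}
The variety~$U$ is open in the regular representation of~$G$. By homotopy invariance and localization in equivariant
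$K$-theory\,\cite{Th}, the group $K_0(U/G) = K_0^G(U)$ is generated by the bundles associated with the irreducible representations of~$G$.
These representations extend to~$U$, so the associated bundles on~$U/G$ are trivial.
\end{proof}

\begin{theorem}\label{th-param}
(a) Finite \'etale covers of degree~$n$ admit a linear parametrization with a structure group of Chern type if and only if $n\leq 5$.

(b) If $G$ is a non-abelian finite simple group, then $G$-torsors admit no such parametrization.
\end{theorem}

\begin{proof}
For $3\leq n\leq 5$, Lemma\,\ref{lem-pv} provides an open set $\Omega = \Gamma/S_n$ with $[\Omega/\Gamma] = BS_n$,
hence a linear parametrization. For $n\leq 2$ we take $\Gamma = \Gm$, acting on a line with weight~$n$.

Conversely, suppose that $G$-torsors admit a linear parametrization with $\Gamma$ of Chern type.
Let $H = O_k(G)$ and $X = \Spec\BB_H$. The morphism $X\to BG$ classifying the torsor $U\to X$ factors through $[\Omega/\Gamma]$.
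So the surjection of Theorem\,\ref{th-chow} factors as
\[
\CH^*BG \longrightarrow \CH^*_{\Gamma}(\Omega) \longrightarrow \CH^*(X) \, .
\]
Since $\Omega$ is open in a representation, the middle ring is a quotient of $\CH^*B\Gamma$.
It is thus generated by Chern classes of vector bundles, and these map to zero in $\CH^*(X)$ by Lemma\,\ref{lem-K}.
Hence $\CH^j(X) = 0$ for all $j>0$, and $G$ has no bad pair by Corollary\,\ref{cor-chow}.
Example\,\ref{ex-sym} and Proposition\,\ref{prop-simple} now exclude $S_n$ for $n\geq 6$ and all non-abelian simple groups.
\end{proof}

\end{document}
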